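\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\SDHL}{\mathrm{SDHL}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\re}{{\restriction}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bin}{{}^{<\kappa}2}
\newcommand{\Lauchli}{L\"auchli}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\osc}{osc}

\title{Chain Conditions and the Halpern-L\"auchli Theorem}
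\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrinen and Hathaway proved that the Halpern-\Lauchli\ Theorem at an inaccessible $\kappa$ is preserved by forcings of size less than $\kappa$, and asked whether the $\kappa$-c.c.\ suffices. We show that it does not, even for forcings which preserve supercompactness. Consistently, $\kappa$ is indestructibly supercompact, while a $\kappa$-c.c.\ forcing keeps $\kappa$ supercompact and destroys both the theorem for two trees and two colors and the polarized partition relation for the $\kappa$-rationals. In ZFC, every Mahlo $\kappa$ carries a $\kappa$-c.c.\ forcing which keeps it Mahlo and makes the theorem fail. We also extend the known preservation theorems to a class containing all $\kappa$-strategically closed forcings and all $\kappa$-c.c.\ forcings adding no bounded subsets of $\kappa$, assuming only that $\kappa$ is inaccessible.
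\end{abstract}

\maketitle

\section{Introduction}

The Halpern-\Lauchli\ Theorem \cite{HL66} finds monochromatic strong subtrees for any finite coloring of a finite level product of finitely branching trees of height $\omega$. Shelah \cite{Shelah91} adapted Harrington's forcing proof to trees of height $\kappa$, where $\kappa$ is measurable after adding many Cohen subsets of $\kappa$. Under hypotheses of the same kind, D\v{z}amonja, Larson and Mitchell \cite{DLM} obtained partition relations for the $\kappa$-rationals, and Dobrinen and Hathaway \cite{DH17} proved the statement $\HL(d,\sigma,\kappa)$ for $d$ trees and $\sigma$ colors. Zhang \cite{Zhang} proved a tail-cone version and a polarized relation for the $\kappa$-rationals. Dobrinen and Shelah \cite{DS} later showed that the case of one tree holds at every inaccessible cardinal.

The effect of forcing was studied by Dobrinen and Hathaway in \cite{DH20}. They showed that if $|\bP|<\kappa$ and $\HL(d,\sigma\cdot|\bP|,\kappa)$ holds, then $\bP$ forces $\HL(d,\sigma,\kappa)$. They also showed that small forcings preserve Zhang's statements, and that ${<}\kappa$-closed forcings preserve $\HL(d,\sigma,\kappa)$ when $\kappa$ is measurable. Question 7.2 of \cite{DH20} asks whether $\kappa$-c.c.\ forcings preserve $\HL(d,\sigma,\kappa)$.

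In this paper we extend these preservation theorems and answer the question. Section \ref{sec.def} contains the definitions and reformulates $\HL$ in terms of bounded subsets of $\kappa$. Section \ref{sec.pres} shows that a small forcing may be followed by any $\kappa$-strategically closed forcing, or by any $\kappa$-c.c.\ forcing adding no bounded subsets of $\kappa$, with no measurability assumption. It also shows that the $\sigma\cdot|\bP|$ colors may be traded for two colors and one more tree.

Section \ref{sec.systems} introduces systems of scales and obtains from them a coloring which refutes $\HL(2,2,\kappa)$. Section \ref{sec.iteration} constructs an iteration adding such systems, some of whose coordinates can be postponed until after the others. In Section \ref{sec.destroy} we show that every Mahlo $\kappa$ carries a $\kappa$-c.c.\ forcing which keeps it Mahlo and makes $\HL(2,2,\kappa)$ fail. One might hope that such a forcing must damage the large cardinal properties of $\kappa$. Our main result, Theorem \ref{thm.main}, shows otherwise: it can be applied to an indestructibly supercompact $\kappa$, where all the positive results above hold, and leave $\kappa$ supercompact. Section \ref{sec.open} lists what remains open.

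Several ideas come from elsewhere. Continuous scales are from Shelah's pcf theory \cite{Shelah94}, and our systems are modeled on the coherence of characteristic functions of Skolem hulls in $L$ (compare \cite{DJS}). Coloring by oscillation is due to Todorcevic \cite{Tod}, and composing a coloring with a Cohen real is a standard device. Adding a system and then threads through it follows the usual way of forcing $\diamondsuit^+$. The iteration uses term forcing, Laver's preparation \cite{Laver} and Silver's master conditions; see \cite{Cummings} for these. Splitting a forcing so that its second part is $\kappa$-c.c.\ goes back to Kunen \cite{Kunen}.

\section{Basic Definitions}\label{sec.def}

Throughout, $\kappa$ is strongly inaccessible, $1\le d<\omega$, and $0<\sigma<\kappa$ is a cardinal. A \emph{tree} is a subset $T$ of ${}^{<\kappa}\kappa$ closed under initial segments, and $T(\alpha)$ is its set of nodes of length $\alpha$. It is \emph{closed} if it is nonempty, its levels have size less than $\kappa$, and its maximal branches have length $\kappa$. It is \emph{regular} if moreover every node has two incomparable extensions. Successor means immediate successor. A set $X$ \emph{dominates} $Y$ if every member of $Y$ has an extension in $X$. The level product $\bigotimes_{i<d}T_i$ is $\bigcup_{\alpha<\kappa}\prod_{i<d}T_i(\alpha)$.

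\begin{definition}
A \emph{somewhere dense level matrix} is a product $\prod_{i<d}X_i$ such that, for some $\alpha<\beta$ and $t_i\in T_i(\alpha)$, each $X_i\subseteq T_i(\beta)$ dominates the successors of $t_i$. The statement $\SDHL(d,\sigma,\kappa)$ says that every $\sigma$-coloring of the level product of $d$ regular trees is constant on such a matrix.

A closed $T'\subseteq T$ is a \emph{strong subtree} with cofinal set of \emph{splitting levels} $A\subseteq\kappa$ if nodes of $T'$ with length in $A$ keep all their successors and the other nodes keep exactly one. The statement $\HL(d,\sigma,\kappa)$ says that for every such coloring there are strong subtrees $T_i'$, with the same splitting levels $A$, for which it is constant on $\bigcup_{\alpha\in A}\prod_{i<d}T'_i(\alpha)$.
\end{definition}

We do not ask that strong subtrees be regular. This is automatic when every node of $T$ splits, as in our counterexamples.

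The $\kappa$-rationals $\bQ_\kappa$ are the $\kappa$-saturated linear order of size $\kappa$. We represent them as $\bin$, ordered so that the extensions of $s^\frown0$ precede $s$ and those of $s^\frown 1$ follow it.

\begin{fact}[\cite{DH17}, \cite{Zhang}]\label{fact.known}
Suppose $\lambda\to(\kappa)^{2d}_{2^\kappa}$ and $\kappa$ is measurable after forcing with $\Add(\kappa,\lambda)$. Then $\HL(d,\sigma,\kappa)$ holds for all $\sigma<\kappa$, as does the tail-cone version $\HL^{tc}(d,{<}\kappa,\kappa)$. Moreover, every coloring of $\bQ_\kappa^{d+1}$ with fewer than $\kappa$ colors takes at most $(d+1)!$ values on some product of copies of $\bQ_\kappa$.
\end{fact}

\begin{definition}
Given $u:\beta\to\kappa\setminus2$ with $\beta\le\kappa$, let $T_u$ be the tree with levels $T_u(\alpha)=\prod_{\xi<\alpha}u(\xi)$. For $\beta<\kappa$, call $u$ \emph{bad} (for $d$ and $\sigma$) if some $\sigma$-coloring of $T_u(\beta)^d$ is constant on no somewhere dense level matrix in $T_u(\beta)^d$.
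\end{definition}

If $u$ is bad and $v\ge u$ pointwise, then $v$ is bad: pull the coloring back along surjections $v(\xi)\to u(\xi)$. Badness is absolute between models with the same $V_\kappa$. The equivalence of (1) and (2) below is from \cite{DH17} and \cite{Zhang}, and the same argument gives (3).

\begin{proposition}\label{prop.local}
The following are equivalent.
\begin{enumerate}
\item $\HL(d,\sigma,\kappa)$.
\item $\SDHL(d,\sigma,\kappa)$.
\item Every $f:\kappa\to\kappa\setminus2$ has a proper initial segment which is not bad.
\end{enumerate}
If they hold, then the conclusion of $\HL(d,\sigma,\kappa)$ holds for all closed trees, with splitting levels inside any given cofinal $A\subseteq\kappa$.
\end{proposition}

\begin{proof}
Two consecutive splitting levels give (2) from (1). If (3) fails for $f$, the union of the witnessing colorings refutes (2) on $T_f$.

Assume (3), and fix closed trees $T_i$, a coloring $c$, and $A$. We claim that there are a level tuple $\vec t$ and a color with this property: for every $\eta$ at least the length of $\vec t$, there are $\beta\in A\setminus\eta$ and $X_i\subseteq T_i(\beta)$ dominating the extensions of $t_i$ on level $\eta$, such that $\prod_iX_i$ has that color.

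Otherwise there is a continuous increasing sequence $\langle\eta_\alpha:\alpha<\kappa\rangle$, with $\eta_0=0$, such that $\eta_{\alpha+1}$ witnesses failure for all colors and all tuples on level $\eta_\alpha$. Let $f(\alpha)\ge 2$ bound every $|T_i(\eta_{\alpha+1})|$. Define monotone maps $h_i:T_f\to T_i$ sending level $\alpha$ into level $\eta_\alpha$, and sending the successors of $s\in T_f(\alpha)$ onto the extensions of $h_i(s)$ on level $\eta_{\alpha+1}$. Given $\beta$, extend all the $h_i(s)$, $s\in T_f(\beta)$, to one level in $A$, and pull back $c$. This shows that $f\re\beta$ is bad, contradicting (3).

Now build the subtrees recursively from $\vec t$. At each step the current top nodes lie on one level $\eta$; at limit steps they are the limits of the branches built so far. Take $X_i$ for $\eta$, extend each top node to one member of $X_i$, and pass to all successors of the chosen nodes.
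\end{proof}

For $d=1$, no $u$ of length $\beta\ge\sigma$ is bad. Otherwise, one could pass at step $\xi<\sigma$ to a successor with no extension of color $\xi$ on level $\beta$, and reach a node with no color. This recovers the theorem of \cite{DS} for one tree.

\section{Forcings Which Preserve HL}\label{sec.pres}

\begin{definition}
A forcing $\bQ$ is \emph{mild} if it adds no bounded subsets of $\kappa$ and, whenever $p$ forces $\dot f:\kappa\to\kappa$, there is $g:\kappa\to\kappa$ such that for each $\beta<\kappa$, some $q\le p$ forces $\dot f\re\beta\le g\re\beta$ pointwise.
\end{definition}

A mild forcing keeps $\kappa$ regular and does not change $V_\kappa$.

\begin{proposition}\label{prop.mild}
A forcing adding no bounded subsets of $\kappa$ is mild in each of the following cases.
\begin{enumerate}
\item It is $\kappa$-c.c.
\item It is $\kappa$-strategically closed; for instance, it is ${<}\kappa$-closed.
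\item It preserves the regularity of $\kappa$ and stationary subsets of $\kappa$, and $\kappa$ is weakly compact.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $g(\alpha)$ bound the possible values of $\dot f(\alpha)$. In case (2), read $g$ from a decreasing $\kappa$-sequence deciding the values of $\dot f$.

In case (3), the set of $\delta$ such that no $q\le p$ forces $\dot f``\delta\subseteq\delta$ is forced by $p$ to miss a club, so it is nonstationary. Thus for club many $\delta$ there is $f_\delta:\delta\to\delta$ which some $q\le p$ forces to be $\dot f\re\delta$. Apply a weak compactness embedding to the sequence of the $f_\delta$, and let $g$ be the entry at $\kappa$. By elementarity, each $g\re\beta$ is an initial segment of some $f_\delta$.
\end{proof}

\begin{theorem}\label{thm.mild}
If $\bQ$ is mild, then $\HL(d,\sigma,\kappa)$ has the same truth value in $V$ and in every extension by $\bQ$.
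\end{theorem}

\begin{proof}
We use Proposition \ref{prop.local}. A function in $V$ whose proper initial segments are bad retains this property. Conversely, suppose $p$ forces that $\dot f$ has it, and take $g\ge2$ as in the definition of mildness. Each $g\re\beta$ lies above a bad function in some extension, so it is bad there, and hence in $V$.
\end{proof}

\begin{proposition}\label{prop.dim}
$\HL(d+1,2,\kappa)$ implies $\HL(d,\sigma,\kappa)$ for all $\sigma<\kappa$.
\end{proposition}

\begin{proof}
Adding a dummy tree shows that $\HL(d,2,\kappa)$ holds. So by induction on $d$, we may assume the conclusion for $d-1$ trees, which for $d=1$ is the pigeonhole principle on levels. Finite $\sigma$ are handled by repeating the case of two colors. Let $\sigma$ be infinite, assume the result for fewer colors, and let $c:\bigotimes_{i<d}T_i\to\sigma$.

Put $T_d=T_{d-1}$ and color $(\vec x,y,z)$ according to whether $c(\vec x,y)\le c(\vec x,z)$. After possibly exchanging the last two trees, we get strong subtrees $T_i'$, $i\le d$, such that $c(\vec x,y)\le c(\vec x,z)$ on their splitting levels $A$. Fix a branch $b$ of $T'_d$. Thin out the first $d-1$ trees so that $c(\vec x,b\re\beta)$ has a constant value $\xi$ on a set of splitting levels $B\subseteq A$, and thin out $T'_{d-1}$ to have splitting levels $B$. On these levels $c\le\xi$. Now apply $\HL(d,|\xi+1|,\kappa)$ inside $B$.
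\end{proof}

\begin{corollary}\label{cor.pres}
Let $|\bP|<\kappa$, and let $\dot\bQ$ be forced to be mild. If either $\HL(d,\sigma\cdot|\bP|,\kappa)$ or $\HL(d+1,2,\kappa)$ holds, then $\bP*\dot\bQ$ forces $\HL(d,\sigma,\kappa)$. In particular, for each fixed $\sigma$, the statement ``$\HL(d,\sigma,\kappa)$ for all $d$'' is preserved by $\bP*\dot\bQ$.
\end{corollary}

\begin{proof}
The second hypothesis implies the first, by Proposition \ref{prop.dim}. The first implies that $\bP$ forces $\HL(d,\sigma,\kappa)$, by Theorem 4.1 of \cite{DH20}. Now apply Theorem \ref{thm.mild}.
\end{proof}

\begin{remark}
Theorem 1.8 of the preprint \cite{DS} asserts that a weak form of $\HL(2,2,\kappa)$ fails if $\diamondsuit_S$ holds for a nonreflecting stationary $S\subseteq\kappa$. That hypothesis can be added by $\kappa$-strategically closed forcing. We have therefore been unable to reconcile the assertion with Theorem \ref{thm.mild}, or with Theorem 5.3 of \cite{DH20}, and we do not use it.
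\end{remark}

\section{Systems of Scales}\label{sec.systems}

In this section we assume the following.
\begin{itemize}
\item[$(*)$] $C\subseteq\kappa$ is a club of uncountable strong limit cardinals, $E$ is the set of its members of cofinality $\omega$, and $2^\alpha=\alpha^+$ for $\alpha\in E$.
\end{itemize}
For $\beta\le\kappa$, let $\Pi_\beta=\prod_{\alpha\in E\cap\beta}\alpha^+$. For $f,g\in\Pi_\beta$, write $f\le g$ for the pointwise order, and $f\le^*g$ if $\{\alpha:f(\alpha)>g(\alpha)\}$ is bounded in $\beta$.

\begin{definition}
A \emph{scale} at $\gamma\in E$ is a maximal $\le^*$-chain in $\Pi_\gamma$ which is $\le^*$-cofinal. A \emph{presystem} of height $\beta\le\kappa$ is a sequence $S=\langle S_\gamma:\gamma\in E,\ \gamma\le\beta\rangle$, where $S_\gamma$ is a scale at $\gamma$. Its restriction to height $\beta'$ is denoted $S|\beta'$. A \emph{thread} of $S$ is an $f\in\Pi_\beta$ with $f\re\gamma\in S_\gamma$ for all these $\gamma$. We call $S$ a \emph{system} if every member of $\Pi_\beta$ lies pointwise below a thread.
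\end{definition}

By maximality, scales are closed under bounded changes. So we can \emph{splice}: given systems $S,S'$ of heights $\beta<\beta'$, use $S$ up to and including $\beta$, and $S'$ above $\beta$. A thread of $S$ followed by the part of a thread of $S'$ from $\beta$ on is a thread of the result, which is therefore a system. Likewise, if all proper restrictions of a presystem of limit height are systems and its threads are $\le^*$-cofinal, then it is a system. A system of height $\beta$ remains one after forcing which adds no subsets of $\beta$.

\begin{lemma}\label{lem.scale}
Let $\gamma\in E$. Every $\le^*$-chain in $\Pi_\gamma$ of size at most $\gamma$ is contained in a scale. Every scale at $\gamma$ is closed under pointwise suprema of $\le$-increasing $\omega_1$-sequences.
\end{lemma}

\begin{proof}
Any family $\{f_\xi:\xi<\gamma\}$ is $\le^*$-bounded by $\alpha\mapsto\sup_{\xi<\alpha}f_\xi(\alpha)$. As $|\Pi_\gamma|\le\gamma^+$, we can continue the given chain to a cofinal one, and then extend it to a maximal one.

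Let $h$ be the supremum of an increasing sequence $\langle f_\eta:\eta<\omega_1\rangle$ from a scale, and let $g$ be in the scale. If $g\le^*f_\eta$ for some $\eta$, then $g\le^*h$. Otherwise $f_\eta\le^*g$ for all $\eta$. Since $\cf\gamma=\omega$, one bound works for uncountably many $\eta$, so $h\le^*g$. By maximality, $h$ is in the scale.
\end{proof}

\begin{lemma}\label{lem.singular}
Let $\beta<\kappa$.
\begin{enumerate}
\item If $\beta$ is a singular limit ordinal, then a presystem of height $\beta$ whose proper restrictions are systems is a system.
\item If $\beta$ is not an inaccessible member of $C$ and there are systems of all smaller heights, then there is a system of height $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\tau=\cf\beta$, and let $\langle\beta_i:i\le\tau\rangle$ be continuous and increasing with $\beta_0>\tau$ and $\beta_\tau=\beta$. Let $J$ be the set of limit $i\le\tau$ with $\beta_i\in E$. Given $x\in\Pi_\beta$, we choose a $\le$-increasing sequence $\langle x_\eta:\eta<\omega_1\rangle$ above $x$ such that:
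\begin{itemize}
\item $x_\eta\re\beta_0$ is a thread of $S|\beta_0$, and on each $[\beta_i,\beta_{i+1})$, $x_\eta$ agrees with a thread of $S|\beta_{i+1}$;
\item for $i\in J$ there is $h_{i,\eta}\in S_{\beta_i}$ with $x_\eta\re\beta_i\le h_{i,\eta}\le x_{\eta+1}\re\beta_i$.
\end{itemize}
To obtain the second clause, choose $h_{i,\eta}\ge x_\eta\re\beta_i$ in $S_{\beta_i}$ agreeing with $x_\eta$ below $\beta_0$. At any $\alpha\ge\beta_0$, the values of these at most $\tau$ functions are bounded below $\alpha^+$. Then raise the resulting bound on each block to obtain the first clause. By Lemma \ref{lem.scale}, $\sup_\eta x_\eta$ is a thread: use the second clause at $\beta_i$ for $i\in J$, and the first at all other members of $E$.

For (2), if $\beta\notin C$, then $C\cap\beta$ is bounded and there is no new scale to choose. Otherwise $\beta$ is singular. Splice systems along a sequence $\langle\beta_i\rangle$ as above, choosing any scale at $\beta_i$ for $i\in J$. Each limit $\beta_i$ is singular, since $\beta_0>\tau$, so (1) applies to it.
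\end{proof}

Let $\osc(f,g)$ be the supremum of those $n$ for which there are $\alpha_0<\dots<\alpha_{n-1}$ with $f(\alpha_k)<g(\alpha_k)$ for even $k$ and $f(\alpha_k)>g(\alpha_k)$ for odd $k$. \emph{For two threads of one system it is finite.} Indeed, choosing each $\alpha_k$ least gives a longest such sequence. If it were infinite, its supremum $\gamma$ would be in $E$, and $f\re\gamma$ and $g\re\gamma$ would be incomparable members of $S_\gamma$.

\begin{theorem}\label{thm.color}
Assume $(*)$, and suppose that there are systems of all heights below $\kappa$. Let $r:\omega\to\omega$ be Cohen over $V$. Then the following hold in $V[r]$.
\begin{enumerate}
\item There is an $\omega$-coloring of the level pairs from $\bin$ such that, for all regular $T_0,T_1\subseteq\bin$ and all large $\beta<\kappa$, every color occurs on $T_0(\beta)\times T_1(\beta)$. In particular, $\HL(2,2,\kappa)$ fails.
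\item If $V$ has a system of height $\kappa$, then some $\omega$-coloring of $\bQ_\kappa\times\bQ_\kappa$ takes every color on every product of two copies of $\bQ_\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $V[r]$, where $(*)$ still holds, and fix injections $e_\alpha:{}^\alpha2\to\alpha^+$ for $\alpha\in E$. For (1), fix in $V$ a system of each height $\beta<\kappa$. To $s\in{}^\beta2$ assign a thread $s^*\in V$ of that system with
\[
s^*(\alpha)\ge e_\alpha(s\re\alpha)\qquad(\alpha\in E\cap\beta).
\]
This is possible by the c.c.c. For (2), take all the $s^*$ from the one system of height $\kappa$. In both cases let $c(s,t)=r(\osc(s^*,t^*))$.

Let $T_0,T_1\subseteq\bin$ be regular. Every node of $T_i$ has, for each $\mu<\kappa$, at least $\mu$ extensions on some level. If $\alpha\in E$ is a closure point of this assignment, then iterating it $\omega$ times and using K\"onig's inequality shows that each node of $T_i$ of length below $\alpha$ has at least $\alpha^+$ extensions in $T_i(\alpha)$. Choose such points $\alpha_0<\alpha_1<\cdots$ for both trees, with supremum $\rho$. We show that $c$ takes every color on $X_0\times X_1$ whenever $X_i$ dominates $T_i(\rho)$ and all threads assigned to $X_0\cup X_1$ come from one system. This gives (1).

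The set $\{s^*:s\in X_i\}$ is a subset of $V$, so it is a countable union of sets $Y_{i,m}\in V$. For each $u\in T_i(\rho)$, choose an extension $s\in X_i$ and an $m(u)$ with $s^*\in Y_{i,m(u)}$. There are $m_i$ and $u_i\in T_i$ of length below $\rho$ such that every extension of $u_i$ in $T_i$ of length below $\rho$ extends to some $u$ with $m(u)=m_i$. Otherwise an increasing $\omega$-sequence of nodes would exclude every value of $m$. Discarding finitely many $\alpha_n$, we may assume that $u_0$ and $u_1$ have length at most $\alpha_0$.

Fix $N<\omega$. For $n\le N$ and $v\in T_i(\alpha_n)$ extending $u_i$, we define $f_v\in Y_{i,m_i}$, of the form $s^*$ with $s$ extending $v$, by downward recursion on $n$. For $n=N$ use the choice of $u_i$. For $n<N$, there are fewer than $\alpha_{n+1}$ possible restrictions of a thread to $\alpha_n+1$. So $v$ has a set $K(v)$ of $\alpha_{n+1}^+$ extensions $v'\in T_i(\alpha_{n+1})$ whose functions $f_{v'}$ have the same such restriction. Let $f_v$ be one of them. Since $f_{v'}(\alpha_{n+1})\ge e_{\alpha_{n+1}}(v')$, these values are unbounded in $\alpha_{n+1}^+$ as $v'$ ranges over $K(v)$.

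Now go upward in both trees, passing from $v$ to a member of $K(v)$. At each step we can make either function larger at $\alpha_{n+1}$, without changing the values up to $\alpha_n$. This gives a pair with oscillation at least $N$. Hence the set of oscillations on $Y_{0,m_0}\times Y_{1,m_1}$ is infinite. It belongs to $V$, so $r$ maps it onto $\omega$.

For (2), it remains to see that the downward closure of a copy $X$ of $\bQ_\kappa$ contains a regular tree. For $w\in\bin$ we choose a node $u_w$ and points $x_w<y_w$ of $X$ extending $u_w$, with the intervals $[x_w,y_w]$ strictly nested along branches. The extensions of a node form a convex set. At limits, take the union of the earlier nodes and use saturation. At successors, take disjoint intervals $[x^q,y^q]$ inside $(x_w,y_w)$, with distinct endpoints in $X$, ordered like the rationals. The meet of $x^q$ and $y^q$ lies in $[x^q,y^q]$. A chain of nodes is a union of a well-ordered and a reverse well-ordered set, so two of these meets are incomparable. Use them, with their intervals, for $w^\frown0$ and $w^\frown1$. The downward closure of the $u_w$ is regular.
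\end{proof}

\section{An Iteration with Hidden Coordinates}\label{sec.iteration}

In this section $\kappa$ is Mahlo, the GCH holds below $\kappa$, and $\ell:\kappa\to V_\kappa$ is any function. Let $C$ be the club of $\alpha<\kappa$ with $\alpha=\beth_\alpha$ and $\ell``\alpha\subseteq V_\alpha$. Let $I$ consist of $\kappa$ and the inaccessible members of $C$. For $\nu<\kappa$, let $\nu^*$ be the least member of $I$ above $\nu$.

We shall add systems in two layers. The visible layer adds names for systems and threads, together with the forcing supplied by $\ell$. The hidden layer adds any threads which are still missing.

\begin{definition}
For a presystem $S$ of height $\ve\in I$, the forcing $\bH(S)$ consists of triples $(\beta,t,x)$, where $\beta<\ve$, $t$ is a thread of $S|\beta$, and $x\in\Pi_\ve$. These are the \emph{height}, \emph{stem} and \emph{bound}. Put $(\beta',t',x')\le(\beta,t,x)$ if $\beta\le\beta'$, $t\subseteq t'$, $t'\ge x$ on $[\beta,\beta')$, and $x'\ge x$ on $[\beta',\ve)$.
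\end{definition}

The iteration $\bW$ has a consecutive block of coordinates, called \emph{stage} $\ve$, for each $\ve\in I$. Each coordinate is \emph{visible} or \emph{hidden}. A condition is a function $w$ on a set of coordinates. For each $\ve\in I$, its domain contains fewer than $\ve$ coordinates of stage $\ve$ and meets boundedly many stages below $\ve$. Write $\bW_k$ for the iteration before coordinate $k$, and $\bW_{<\ve}$ and $\bW_{\le\nu}$ for the iterations through the indicated stages. Let $\bR$ consist of the conditions with only visible coordinates, with the same subscripts, and let $\pi(w)$ be the visible part of $w$.

At a hidden $k$, the iterand and $w(k)$ are $\bW_k$-names. At a visible $k$, both are required to be $\bR_k$-names. The order is the usual coordinatewise one. If $r\le\pi(w)$ is in $\bR$, then $r$ together with the hidden part of $w$ extends both $r$ and $w$. Thus $\pi$ is a projection onto a complete suborder. In particular, $w$ forces a statement about the $\bR$-extension if and only if $\pi(w)$ does. We use names of minimal rank, so $\bW_{\le\nu}\in V_\alpha$ whenever $\nu<\alpha\in C$.

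Let $G$ denote the generic filter. At stage $\ve$, a \emph{bounded name} is a $\bW_{\le\eta}$-name in $V_\ve$, for some $\eta<\ve$. In $V[G\cap\bR_k]$, say that a statement about $\bW_k$-names holds \emph{surely} if some member of $G\cap\bR_k$ forces it in $\bW_k$.

\begin{definition}
Stage $\ve$ consists of the following coordinates, in order.
\begin{enumerate}
\item The visible \emph{system coordinate}. Its conditions are pairs $(\beta,\dot S)$, where the height $\beta$ is less than $\ve$ and the stem $\dot S$ is a bounded name which is surely a system of height $\beta$. They are ordered by increasing height and sure end-extension. Let $S^\ve$ be the union of the values of the generic stems.
\item $\ve^+$ visible \emph{thread coordinates}. At such a $k$, a condition is a triple $(\beta,\dot t,\langle\dot x_\alpha:\alpha\in E\cap\ve\rangle)$ in $V[G\cap\bR_k]$. Here $\beta<\ve$, $\dot t$ is a bounded name which is surely a thread of $S^\ve|\beta$, and each $\dot x_\alpha$ is a bounded name which is surely less than $\alpha^+$. The order is that of $\bH(S^\ve)$, with the inclusion and each inequality required to hold surely.
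\item If $\ve<\kappa$, the visible \emph{Laver coordinate} $k$. If $\ell(\ve)=(\dot\bQ,\theta)$ and $\dot\bQ$ is an $\bR_k$-name for an ${<}\ve$-directed closed forcing, the iterand is $\dot\bQ$. Otherwise it is trivial.
\item Let $\bW'$ be the iteration so far. If $\bW'$ forces that $S^\ve$ is a system, the stage ends. Otherwise there follow $(2^{|\bW'|})^+$ hidden thread coordinates, each with iterand $\bH(S^\ve)$ as computed at that point.
\end{enumerate}
For a thread coordinate $k$, let $t_k$ be the union of the values of the generic stems.
\end{definition}

The thread iterands need not be closed. To obtain lower bounds, we shall choose the top scale of the system coordinate so that it contains the stems of all thread coordinates, including the hidden ones.

In forcing statements, the stem and bound of $w(k)$ mean their values under $G$, also for visible $k$. Say that $w$ \emph{secures} a statement at $k$ if $w\re k$ forces it when $k$ is hidden, and $\pi(w\re k)$ forces it when $k$ is visible. Say that $w$ is \emph{settled} at $k$ with height $\beta$ if, for some bounded name, it secures that $w(k)$ has height $\beta$ and stem equal to the value of that name. For thread coordinates $k<k'$ of one stage, $w$ \emph{orders} $k$ below $k'$ if it secures at $k'$ that the bound of $w(k')$ is at least $t_k$ from the height of $w(k')$ on.

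A condition $w$ is \emph{flat} at stage $\ve$ with infinite height $\beta$ if:
\begin{itemize}
\item $\Dom(w)$ contains the system coordinate and at most $|\beta|$ coordinates of that stage;
\item $w$ is settled with height $\beta$ at each system or thread coordinate of that stage in its domain;
\item $w$ orders every pair $k<k'$ of these thread coordinates.
\end{itemize}
Flatness at $\ve$ persists when earlier stages are extended. Call $w$ \emph{$(\nu,\theta)$-flat} if it is flat with height greater than $\theta$ at every stage above $\nu$ which it meets. Write $w'\le_\nu w$ if $w'\le w$ and they agree on the stages up to $\nu$.

\begin{proposition}\label{prop.flat}
Let $\bW_i$ be an initial segment of $\bW$, possibly all of it. Let $\nu<\kappa$, $\theta<\nu^*$ and $w\in\bW_i$.
\begin{enumerate}
\item[(a)] There is a $(\nu,\theta)$-flat $w'\le_\nu w$ in $\bW_i$.
\item[(b)] If $\dot z$ is a $\bW_i$-name for a function from $\theta$ into $V$, then some $w'\le_\nu w$ in $\bW_i$ forces $\dot z$ equal to a $\bW_{\le\nu}$-name. If $\dot z$ is an $\bR_i$-name, then $\pi(w')$ forces it equal to an $\bR_{\le\nu}$-name.
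\end{enumerate}
\end{proposition}

In (a), the height at a last stage $\ve>\nu$ can be made arbitrarily large below $\ve$. For this, apply (a) with larger parameters below $\ve$, and then apply it to the remaining lower stages. The proposition is proved by induction on $i$, using the next two lemmas.

\begin{lemma}\label{lem.conseq}
Suppose Proposition \ref{prop.flat} holds for $\bW_i$ and its initial segments.
\begin{enumerate}
\item $\bW_i$ adds no $\omega$-sequences of ordinals. It preserves the inaccessibility of members of $I$, the successors of members of $E$, and $(*)$.
\item If $\bW_i$ includes all of stage $\ve$, it forces that $S^\ve$ is a system of height $\ve$. If it includes all stages up to $\beta<\kappa$, it forces that there is a system of height $\beta$.
\item Let $i$ be a coordinate of stage $\ve$. For any sequence in $V[G\cap\bR_i]$ of fewer than $\ve$ bounded names, some bounded name is surely their sequence of values.
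\item At a system or thread coordinate $i$ of stage $\ve$, every condition extends to every greater height below $\ve$. At a thread coordinate, the bound of a condition of height $\beta$ can be raised, from $\beta$ on, above the $t_k$ for any set in $V$ of at most $|\beta|$ earlier thread coordinates of that stage.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. By (b), each $\nu$-sequence of ordinals is added by $\bW_{\le\nu}$. This forcing is trivial for $\nu=\omega$, and is smaller than each member of $C$ above $\nu$. So members of $C$ stay strong limit cardinals, and members of $I$ stay inaccessible. If $\alpha\in E$ and $\alpha^+$ were collapsed, it would acquire a cofinality $\nu<\alpha$, which is impossible for the same reason. Also $2^\alpha=\alpha^\omega=\alpha^+$ in the extension. This proves (1).

In (3), the sequence lies in some $V[G\cap\bR_{\le\eta}]$ with $\eta<\ve$, by (b). Evaluate a name for it, and then evaluate its entries.

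For (4) at the system coordinate, splice with a bounded name for a system of the required height, which exists by (2) for the earlier stages. It follows that $S^\ve$ has height $\ve$ and that its proper restrictions are systems. They remain so throughout the stage, by (b). At a thread coordinate we can therefore splice the stem with a thread above the bound. The last assertion holds because $\alpha^+>|\beta|$ for $\alpha\ge\beta$. At visible coordinates, (3) provides bounded names for these operations.

For (2), we may assume that stage $\ve$ has $\mu=(2^{|\bW'|})^+$ hidden coordinates. We claim that $\bW_{\le\ve}$ is $\mu$-c.c. Given $\mu$ conditions flat at $\ve$, thin them out to have the same height at $\ve$ and the same restriction to $\bW'$. Thin them further so that their sets of hidden coordinates in this stage form a $\Delta$-system, with the same bounded names for stems on the root. Any two are then compatible: take their union, with the maximum of the two bounds on the root.

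Consequently each $x\in\Pi_\ve$ of the extension appears before some hidden coordinate $k$. By genericity and (4), $t_k$ is a thread of $S^\ve$ with $x\le^*t_k$. So $S^\ve$ is a system, and later stages add no subsets of $\ve$. The last assertion of (2) now follows from Lemma \ref{lem.singular} by induction on $\beta$.
\end{proof}

Since $|\bW_{<\ve}|\le\ve$, the same $\Delta$-system argument shows that the iteration through the visible thread coordinates of stage $\ve$ is $\ve^+$-c.c.

\begin{lemma}\label{lem.lower}
Suppose Proposition \ref{prop.flat} holds for all proper initial segments of $\bW_i$. Let $\tau<\nu^*$ be a limit ordinal, let $\langle w_n:n<\tau\rangle$ be $\le_\nu$-decreasing in $\bW_i$, and put $D=\bigcup_n\Dom(w_n)$. Suppose that for each stage $\ve>\nu$ met by $D$ there is $\gamma$, with $\tau<\gamma<\ve$, such that:
\begin{enumerate}
\item[(i)] $D$ contains the system coordinate and at most $|\gamma|$ coordinates of that stage;
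\item[(ii)] at each of its system or thread coordinates in $D$, the $w_n$ are eventually settled, with heights having supremum $\gamma$, and this supremum is attained at all these coordinates or at none;
\item[(iii)] each pair $k<k'$ of its thread coordinates in $D$ is eventually ordered by the $w_n$.
\end{enumerate}
Then there is a $\le_\nu$-lower bound with domain $D$ which is flat with height $\gamma$ at each such stage. In particular, this holds if all the $w_n$ are $(\nu,\tau)$-flat.
\end{lemma}

\begin{proof}
As $\tau<\nu^*$, the set $D$ is an allowed domain. We define $w(k)$ by recursion, maintaining $w\re k\le w_n\re k$ for all $n$. At a Laver coordinate, take a visible name for a lower bound.

Consider a stage $\ve$, and let $v$ be the part of $w$ below it. Let $\dot S^-$ be a bounded name for the union of the settled stems at the system coordinate. Let $\dot s_k$ be the corresponding name at a thread coordinate $k$. An inclusion, inequality or membership between bounded names which is forced by a condition is already forced by its restriction to $\bW_{<\ve}$. Hence $v$ forces that the stems at each coordinate cohere, and that the thread stems are threads of the appropriate restrictions of $\dot S^-$. For the visible coordinates, this is forced by $\pi(v)$.

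If $\gamma$ is attained, put $\dot S=\dot S^-$. Suppose it is not, so that $\cf\gamma\le\tau<\gamma$. Let $k<k'$ be ordered by $w_n$, and let $\beta$ be the height of $w_n(k')$. For $\alpha\in E\cap[\beta,\gamma)$, choose $m>n$ for which both stems are defined at $\alpha$. Then $w_m$ forces $\dot s_k(\alpha)\le\dot s_{k'}(\alpha)$, and $\pi(w_m)$ does so if $k'$ is visible. Thus $v$ forces that the $\dot s_k$ form a $\le^*$-chain, and $\pi(v)$ forces that the visible ones do.

If $\gamma\notin E$, again put $\dot S=\dot S^-$. If $\gamma\in E$, append a scale at $\gamma$, named by cases. It contains all the $\dot s_k$ if they form a chain, and otherwise contains the visible ones if these form a chain. Such a scale exists by (i) and Lemma \ref{lem.scale}, and it has a bounded name. By Lemma \ref{lem.singular}, $\pi(v)$ forces that $\dot S$ is a system of height $\gamma$.

Put $(\gamma,\dot S)$ at the system coordinate. At a thread coordinate $k$, put height $\gamma$, stem $\dot s_k$, and the pointwise supremum from $\gamma$ on of the bounds of the $w_n(k)$. This supremum is below $\alpha^+$ at $\alpha\ge\gamma$, since $\tau<\gamma$. At visible $k$, Lemma \ref{lem.conseq}(3) supplies its bounded names. By the choice of $\dot S$, it is secured at $k$ that this triple is a condition. It extends each $w_n(k)$, because the later stems respect the bound of $w_n(k)$. Flatness follows from (i) and (iii).
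\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.flat}]
We may assume that $\theta$ is infinite and that $\bW_i$ goes beyond the stages up to $\nu$. We prove (a) first.

Suppose $i=k+1$, with $k$ in stage $\ve$. We may assume that $\Dom(w)$ contains $k$ and the system coordinate of that stage. If $k$ is the Laver coordinate, just make $w\re k$ flat. If $k$ is the system coordinate, use (b) for $\bW_k$ to make $w(k)$ depend only on $\bR_{\le\nu}$. Its possible heights are then below some $\beta$ with $\theta<\beta<\ve$. Splicing gives one bounded name for an extension of height $\beta$. Replace $w(k)$ by this extension, and make $w\re k$ flat.

Let $k$ be a thread coordinate. Using the induction hypothesis, choose a $(\nu,\theta)$-flat $v_0\le_\nu w\re k$ whose height $\beta_0$ at $\ve$ is secured to exceed that of $\dot q_0=w(k)$. Suppose $v_n,\beta_n,\dot q_n$ are given. By Lemma \ref{lem.conseq}(4), choose a name $\dot q_{n+1}$ for an extension of $\dot q_n$ of height $\beta_n$. Require its bound to dominate, from $\beta_n$ on, the $t_{k'}$ for all thread coordinates $k'$ of stage $\ve$ in $\Dom(v_n)$. By (b), used with a parameter at least $\max(\nu,\beta_n)$, extend $v_n$ to secure a bounded name for the stem of $\dot q_{n+1}$. Extend further to a $(\nu,\theta)$-flat $v_{n+1}\le_\nu v_n$ of height $\beta_{n+1}>\beta_n$ at $\ve$. Lemma \ref{lem.lower} applies to $\langle v_n{}^\frown\dot q_n:n<\omega\rangle$ and gives the required condition.

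Suppose $i$ is a limit. If $\Dom(w)$ is bounded below $i$, use the induction hypothesis. Otherwise let $\tau=\cf i$. By the support requirement, either $i$ is a limit of coordinates in one stage $\delta>\tau$, or it is a limit of stages with singular supremum $\delta>\tau$. Choose $\nu'$ with $\nu,\theta,\tau\le\nu'<\delta$. Choose also a continuous sequence $\langle i_n:n\le\tau\rangle$ increasing to $i$ and starting beyond the stages up to $\nu'$. Build a $\le_{\nu'}$-decreasing sequence of $(\nu',\nu')$-flat conditions $w_n\le_{\nu'}w\re i_n$ in $\bW_{i_n}$. At successors, append the next part of $w$ and use the induction hypothesis. At limits, use Lemma \ref{lem.lower}. Finally, make the part of $w_\tau$ in $\bW_{\le\nu'}$ $(\nu,\theta)$-flat. This proves (a).

For (b), list in some limit length $\tau<\nu^*$ all pairs $(v,\xi)$, where $\xi<\theta$ and $v\in\bW_{\le\nu}$ extends the lower part of $w$. We build a $\le_\nu$-decreasing sequence of $(\nu,\tau)$-flat conditions $w_n\le_\nu w$, using Lemma \ref{lem.lower} at limits. Write $v^\frown w_n$ for $w_n$ with its lower part replaced by $v$.

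To handle $(v,\xi)$, take $y\le v^\frown w_n$ deciding $\dot z(\xi)$, with lower part $v'$. Mix the coordinates above $\nu$ as follows. At a visible $k$, use $y(k)$ if $\pi(v')\in G$, and $w_n(k)$ otherwise. At a hidden $k$, use $y(k)$ if $v'\in G$, and $w_n(k)$ otherwise. Coordinates outside a domain are read as trivial. The result is a $\le_\nu$-extension of $w_n$ which agrees with $y$ below $v'$. Extend it by (a) to obtain $w_{n+1}$.

For the final condition $w'$ and each $\xi$, densely many $v$ below the lower part of $w$ are such that $v^\frown w'$ decides $\dot z(\xi)$. If $\dot z$ is an $\bR_i$-name, then $\pi(v)^\frown\pi(w')$ also decides it, and these $\pi(v)$ are dense below the lower part of $\pi(w)$. This gives both assertions.
\end{proof}

\section{$\kappa$-c.c.\ Forcings Which Destroy HL}\label{sec.destroy}

\begin{theorem}\label{thm.mahlo}
Every Mahlo cardinal $\kappa$ carries a $\kappa$-c.c.\ forcing which keeps $\kappa$ Mahlo and forces the failure of $\HL(d,\sigma,\kappa)$ for all $d\ge2$ and $\sigma\ge2$.
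\end{theorem}

\begin{proof}
First force the GCH below $\kappa$ by the usual Easton iteration of length $\kappa$, which is $\kappa$-c.c.\ and keeps $\kappa$ Mahlo. Then force with $\bW_{<\kappa}$, taking $\ell$ to be constantly $\emptyset$.

Given conditions $w_\delta$ for $\delta\in I\cap\kappa$, Fodor's Lemma gives a stationary set of $\delta$ on which the restriction of $w_\delta$ to $\bW_{<\delta}$ is constant. For $\delta<\delta'$ in this set with $w_\delta\in\bW_{<\delta'}$, the union $w_\delta\cup w_{\delta'}$ extends both. So $\bW_{<\kappa}$ is $\kappa$-c.c. By Lemma \ref{lem.conseq}, it keeps $\kappa$ Mahlo and forces the hypotheses of Theorem \ref{thm.color}. Finally, add a Cohen real. The failure for $d=\sigma=2$ implies the others.
\end{proof}

Since the cases $d=1$ and $\sigma=1$ hold at every inaccessible cardinal, this answers Question 7.2 of \cite{DH20} for all $d$ and $\sigma$ at every Mahlo cardinal. We now show that the forcing can also preserve supercompactness. The GCH in the hypothesis can be forced without destroying supercompactness \cite{Menas}.

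\begin{theorem}\label{thm.main}
Assume the GCH, and let $\kappa$ be supercompact. There is a forcing extension $V_1$ with the following properties.
\begin{enumerate}
\item $\kappa$ is supercompact and remains so after every ${<}\kappa$-directed closed forcing. Hence the conclusions of Fact \ref{fact.known} hold for all $d$.
\item Some $\kappa$-c.c.\ forcing of size $\kappa$ keeps $\kappa$ supercompact, makes $\HL(2,2,\kappa)$ fail, and adds an $\omega$-coloring of $\bQ_\kappa\times\bQ_\kappa$ taking every color on every product of two copies of $\bQ_\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell$ be a Laver function \cite{Laver}. Thus for every $x$ and $\theta\ge\kappa+|\mathrm{trcl}(x)|$, there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell)(\kappa)=x$. Form $\bW$ and $\bR$, including stage $\kappa$. Let $G$ be $\bW$-generic, and put $G_R=G\cap\bR$ and $V_1=V[G_R]$.

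\smallskip
\noindent\emph{A master condition.}
Let $\dot\bQ$ be an $\bR$-name for a ${<}\kappa$-directed closed forcing, and let $\lambda\ge\kappa$. Choose a regular $\theta$ above a beth fixed point which exceeds $\lambda$ and the rank of $\dot\bQ$. Take $j$ with $j(\ell)(\kappa)=(\dot\bQ,\theta)$. Then $j(\bW)$ agrees with $\bW$ through the visible thread coordinates of stage $\kappa$, and $j(\bR)_{\le\kappa}=\bR*\dot\bQ$. Also $j(C)$ misses $(\kappa,\theta]$, and $|j(\bW)_{\le\kappa}|\le\theta$.

The proof of Proposition \ref{prop.flat}(b) for $j(\bW)$, with $\nu=\kappa$, can be carried out for names in $V$: the sequences it builds belong to $M$ by closure. Therefore:
\begin{itemize}
\item[$(\dagger)$] Over $V$, every $\theta$-sequence of ordinals added by $j(\bW)$ is added by $j(\bW)_{\le\kappa}$. The same holds for $j(\bR)$ and $j(\bR)_{\le\kappa}$.
\end{itemize}

We construct $m\in j(\bR)$, with domain the image of the visible coordinates of stage $\kappa$, such that
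\begin{equation}\label{eq.master}
r\cup m\le j(r)\qquad(r\in\bR).
\end{equation}
On the left, $r$ is regarded as a member of $j(\bR)_{\le\kappa}$. We define $m(j(k))$ and verify \eqref{eq.master} at $j(k)$ by recursion on $k$.

At the system coordinate, use $(\kappa,\dot S^\kappa)$, where $\dot S^\kappa$ is the canonical name. This is a bounded name for stage $j(\kappa)$. By Lemma \ref{lem.conseq}(2) in $M$, it is forced to be a system; this is where the hidden coordinates of stage $\kappa$ in $M$ are used. It surely extends every stem in the generic filter at the system coordinate of stage $\kappa$, and $j$ fixes those stems.

Let $k$ be a visible thread coordinate. Below $m\re j(k)$, the embedding lifts to the extension by $\bR_k$, by the induction hypothesis. If $q=(\beta,\dot t,x)$ belongs to the generic filter at $k$, then $j(q)=(\beta,\dot t,j(x))$ and $j(x)\re\kappa=x$. Let $m(j(k))$ have height $\kappa$, with the canonical name for $t_k$ as stem. Its bound at $\alpha\in j(E)\setminus\kappa$ is a bounded name for the supremum of the values of $j(x)_\alpha$, over all these $q$. There are at most $\theta<\alpha$ of them, and their collection belongs to the extension of $M$, so Lemma \ref{lem.conseq}(3) applies. Surely $t_k$ is a thread of $S^\kappa$ which extends $\dot t$ and satisfies each inequality imposed by $x$ on $[\beta,\kappa)$. So this condition extends every $j(q)$. The resulting function $m$ has size $\kappa^+$ and belongs to $M$. This proves \eqref{eq.master}.

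\smallskip
\noindent\emph{Proof of (1).}
Let $g$ be $\bQ$-generic over $V_1$. Extend $G_R*g$ to a filter $K\subseteq j(\bR)$ which is generic over $V$ and contains $m$. By \eqref{eq.master}, $j$ lifts to $j:V_1\to M[K]$. By $(\dagger)$, $M[K]$ is closed under $\theta$-sequences in $V[K]$. Hence $j``g$ has a lower bound in $j(\bQ)$, and forcing with $j(\bQ)$ below it adds no $\theta$-sequences. We can thus lift $j$ to $V_1[g]$. The normal fine measure
\[
\{Z\subseteq P_\kappa(\lambda):Z\in V_1[g],\ j``\lambda\in j(Z)\}
\]
is a subset of a family of size at most $\theta$ in $V_1[g]$. By $(\dagger)$ it belongs to $V_1[g]$. Since $\lambda$ and $\dot\bQ$ were arbitrary, (1) follows.

\smallskip
\noindent\emph{The quotient.}
Let $\bW'$ be the iteration through the visible coordinates of stage $\kappa$. In $V_1$, put
\[
\bP=\{w\in\bW_{<\kappa}:\pi(w)\in G_R\}.
\]
Restriction to $\bW_{<\kappa}$ maps the quotient $\{w\in\bW':\pi(w)\in G_R\}$ onto $\bP$. It preserves compatibility in both directions, since visible parts can always be amalgamated in $G_R$. So $V[G\cap\bW']$ is an extension of $V_1$ by $\bP$, and $|\bP|=\kappa$.

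By (1), $\kappa$ is Mahlo in $V_1$. Given $\kappa$ conditions in $\bP$, apply Fodor's Lemma there as in Theorem \ref{thm.mahlo}. For the resulting pair, $\pi(w_\delta)$ and $\pi(w_{\delta'})$ have a common extension in $G_R\cap\bR_{<\kappa}$. Together with their hidden parts, this is a common extension in $\bP$. Thus $\bP$ is $\kappa$-c.c.\ in $V_1$.

Now let $x\in\Pi_\kappa$ belong to $V[G\cap\bW']$, and take a $\bP$-name for it in $V_1$. For each $\alpha\in E$, its value at $\alpha$ is given by a function on a maximal antichain of size less than $\kappa$. By Proposition \ref{prop.flat}(b), this function lies in $V[G\cap\bR_{\le\eta}]$ for some $\eta<\kappa$. Evaluating it at the member of the antichain which lies in $G$ gives a bounded name. So there is a sequence $\langle\dot x_\alpha:\alpha\in E\rangle\in V_1$ of bounded names, each forced to be below $\alpha^+$, whose values are the $x(\alpha)$.

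Since $\bR$ is $\kappa^+$-c.c., this sequence appears before some visible thread coordinate $k$ of stage $\kappa$. By genericity, $x\le^*t_k$. As $G$ was arbitrary, $\bW'$ forces that $S^\kappa$ is a system. Therefore stage $\kappa$ has no hidden coordinates, $\bW=\bW'$, and $V[G]$ is an extension of $V_1$ by $\bP$.

\smallskip
\noindent\emph{Proof of (2).}
Given $\lambda$, choose $j$ as above with $\dot\bQ$ trivial. The model $M$ agrees that $\bW'$ forces $S^\kappa$ to be a system. So $j(\bW)_{\le\kappa}$ is $\bW$, up to a trivial coordinate. Extend $G$ to a filter $H\subseteq j(\bW)$ which is generic over $V$ and contains $m$. For $w\in G$, the condition $j(w)$ is the union of $j(\pi(w))$ and the restriction of $w$ to $\bW_{<\kappa}$. Both belong to $H$, so $j(w)\in H$. Thus $j$ lifts to $V[G]$, and $(\dagger)$ again puts the derived measure in $V[G]$. Hence $\kappa$ is supercompact in $V[G]$.

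Finally, $\bP\times\Add(\omega,1)$ is $\kappa$-c.c.\ and has size $\kappa$ in $V_1$. The Cohen real preserves supercompactness, and Theorem \ref{thm.color}, applied in $V[G]$ to $S^\kappa$, gives both colorings.
\end{proof}

\section{Open Problems}\label{sec.open}

Corollary \ref{cor.pres} still needs either more colors or one more tree in the ground model. We have not been able to decide whether this is necessary.

\begin{question}
Is $\HL(d,\sigma,\kappa)$, for fixed $d$ and $\sigma$, preserved by every forcing of size less than $\kappa$? In particular, can a Cohen real destroy $\HL(2,2,\kappa)$?
\end{question}

By Proposition \ref{prop.dim}, a counterexample would separate $\HL(d,2,\kappa)$ from $\HL(d+1,2,\kappa)$. Two other hypotheses in this paper may be removable.

\begin{question}
Does Theorem \ref{thm.mahlo} hold with ``inaccessible'' in place of ``Mahlo''? If $\kappa$ is not weakly compact, is $\HL(d,\sigma,\kappa)$ preserved by every forcing which adds no bounded subsets of $\kappa$ and preserves its regularity and its stationary subsets?
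\end{question}

\end{document}
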